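\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, thmtools, thm-restate, enumitem, fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\declaretheorem[name=Theorem, style=plain, numberwithin=subsection]{theorem}
\declaretheorem[name=Lemma, style=plain, sharenumber=theorem]{lemma}
\declaretheorem[name=Corollary, style=plain, sharenumber=theorem]{corollary}
\declaretheorem[name=Proposition, style=plain, sharenumber=theorem]{proposition}
\declaretheorem[name=Definition, style=definition, sharenumber=theorem]{definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\divisor}{div}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
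\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title{Uniform boundedness of torsion points on superelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n, d \ge 2$ be coprime, and let $f$ range over all separable complex
polynomials of degree $d$. When $n \ge 5$, we prove that a single positive
integer kills every torsion point on every curve $y^{n} = f(x)$. When
$n \le 4$ there is no such integer, except possibly for $(n, d) = (4, 5)$.
For $n \ge 5$ we deduce that all nontrivial torsion points are pulled back from
a finite list of cyclic covers, and that the monic $f$ admitting one form a
Zariski closed set of dimension $\lfloor d / n \rfloor + 2$. For prime
$n \ge 11$, we also bound the order of every torsion class which is a difference
of two effective divisors of degree at most $d / 24$.
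\end{abstract}

\maketitle

\section{Introduction and summary of new results}

\begin{definition}
Let $n, d \ge 2$ be coprime. A \emph{superelliptic curve of type $(n, d)$} is
the smooth projective model $\cC$ of
\[
y^{n} = f(x),
\]
where $f \in \C[x]$ is monic and separable of degree $d$. It has genus
$g = (n - 1)(d - 1) / 2$ and a single point $\infty$ at infinity. Write $\cJ$
for its jacobian. A point $P \in \cC(\C)$ is a \emph{torsion point} if
$[P - \infty] \in \cJ$ has finite order, and this order is called the order of
$P$.
\end{definition}

\begin{definition}
Put $\zeta = e^{2 \pi i / n}$, and let $\sigma$ be the automorphism
$(x, y) \mapsto (x, \zeta y)$ of $\cC$. Its $d + 1$ fixed points are killed by
$n$. Every other torsion point is called \emph{nontrivial}.
\end{definition}

The number of torsion points is controlled by the Manin--Mumford conjecture and
its uniform version.

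\begin{theorem}[Raynaud \cite{Ray}, K\"uhne \cite{Kuh}]
If $g \ge 2$, then the number of torsion points on $\cC$ is finite and is
bounded in terms of $g$.
\end{theorem}

This gives no information about their orders, which are known only in special
situations. Extending work of Coleman \cite{Col} and Grant--Shaulis \cite{GS},
Arul \cite{Aru} determined the torsion points on $y^{n} = x^{d} + 1$. He also
determined those on the generic superelliptic curve; the case $n = 2$ of that
result is due to Poonen--Stoll \cite{PS}. Bekker and Zarhin \cite{BZ1, BZ3}
study which integers occur as the order of a torsion point on \emph{some} curve
of a given type, and they obtain results for small orders. We show that for
$n \ge 5$ only finitely many integers occur.

\begin{restatable*}{theorem}{MainTheorem}
\label{Theorem:Main}
Let $n, d \ge 2$ be coprime.
\begin{enumerate}[label=\upshape(\arabic*)]
\item If $n \ge 5$, then there is an integer $N(n, d) \ge 1$ which kills every
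torsion point on every superelliptic curve of type $(n, d)$.
\item If $n \le 4$ and $(n, d) \neq (4, 5)$, then the torsion points on
superelliptic curves of type $(n, d)$ have unbounded orders.
\end{enumerate}
\end{restatable*}

Unlike the uniform boundedness conjecture for abelian varieties, part (1) places
no restriction on the field of definition of the curve or of the point. By the
Lefschetz principle it holds over every field of characteristic zero. The proof
does not give an explicit value of $N(n, d)$, and we do not decide the case
$(n, d) = (4, 5)$.

The method also applies to subvarieties of $\cJ$ whose dimension grows linearly
with $d$.

\begin{restatable*}{theorem}{DivisorTheorem}
\label{Theorem:Divisors}
Let $n \ge 11$ be prime, let $m \ge 1$, and let $d \ge 24 m - 12$ be coprime to
$n$. There is an integer $N(n, d, m) \ge 1$ which kills every torsion class of
the form
\[
[P_{1} + \dots + P_{m} - Q_{1} - \dots - Q_{m}]
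\]
on every superelliptic curve of type $(n, d)$.
\end{restatable*}

For $m = 1$, this bounds the orders of torsion points with respect to an
arbitrary basepoint. Some restriction on $m$ is necessary, since every point of
$\cJ$ has the above form once $m \ge g$.

The arithmetic input is the relative Manin--Mumford theorem of Gao and Habegger
\cite{GH}, which builds on work of Masser and Zannier (see for example
\cite{MZ}). The pairs $(\cC, P)$ depend on $d - 1$ moduli, and $d - 1 < g$ when
$n \ge 4$. Such a dimension count can show at most that the torsion points lie
in a proper subfamily. On a subfamily, $[P - \infty]$ may fall into a small
abelian subscheme of the jacobian and take torsion values of unbounded order
there. This is what happens when $n = 4$. Our task is to exclude it for every
subfamily when $n \ge 5$, without knowing the subfamilies or how their jacobians
decompose. In other words, we prove that the Betti map of \cite{ACZ} is never
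submersive onto a nonzero abelian subscheme. For the opposite behavior of
hyperelliptic curves, see \cite{ACZ, BCZ}.

If the Betti map were submersive, there would be deformations along which the
periods of a differential of the third kind are linear functions of the
parameter. The key step (Proposition~\ref{Proposition:Second}) is a count of the
poles of the second derivative of this differential. It implies that such a
deformation cannot preserve, to first order, any nonzero differential in the
smallest eigenspace of $\sigma$. Linear algebra then produces a holomorphic
differential with constant periods. We rule this out by Galois conjugation when
$n \neq 6$, and by an intersection computation when $n = 6$. We also use the
fact that suitable eigenforms with constant periods have zero wedge product, and
hence come from a fixed curve. For holomorphic forms this idea appears in the
work of Chen, Lu, and Zuo \cite{CLZ} on the Coleman--Oort conjecture.

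Finally, we describe which curves have nontrivial torsion points.

\begin{restatable*}{theorem}{LocusTheorem}
\label{Theorem:Locus}
Let $n \ge 5$ and $d \ge 2$ be coprime.
\begin{enumerate}[label=\upshape(\arabic*)]
\item There is a finite list of pairs $(\cC', P')$, where $\cC'$ is a Galois
cover of $\PP^{1}$ with group $\langle \sigma \rangle$ and $P' \in \cC'$, with
the following property. A point $P$ on a superelliptic curve $\cC$ of type
$(n, d)$ is a nontrivial torsion point if and only if, for some pair in the
list, there is a $\sigma$-equivariant morphism $\rho \colon \cC \to \cC'$ with
$\rho^{-1}(P') = \{ P \}$.
\item In the $d$-dimensional variety of monic separable polynomials of degree
$d$, those $f$ for which $y^{n} = f(x)$ has a nontrivial torsion point form a
Zariski closed subset of dimension exactly $\lfloor d / n \rfloor + 2$.
\end{enumerate}
\end{restatable*}

Arul proved that the generic curve has no nontrivial torsion points when
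$d \ge 3$ and $n + d \ge 7$. For $n \ge 5$, part (2) replaces the generic point
by a Zariski open set and gives the dimension of its complement. When $n > d$,
that complement contains only finitely many isomorphism classes of curves.

\section{Tools from geometry}

\subsection{Differentials of the third kind}
\label{Subsection:ThirdKind}

Let $\cX \to S$ be a holomorphic family of compact Riemann surfaces $\cC_{t}$,
and let $U_{t} \subseteq \cC_{t}$ be the complement of finitely many disjoint
sections. Over a contractible open subset of $S$, identify all the spaces
$H^{1}(U_{t}, \C)$ with one space $H$. It contains $H^{1}(\cC_{t}, \C)$. A
meromorphic differential $\alpha$ on $\cC_{t}$ with no residues on $U_{t}$ has a
class $[\alpha] \in H$, which vanishes if and only if $\alpha$ is the
differential of a meromorphic function.

\begin{definition}
Let $F(t)$ be the space of differentials on $\cC_{t}$ which are holomorphic on
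$U_{t}$ and have at most simple poles elsewhere. These spaces inject into $H$
and form a holomorphic subbundle $F$, and
\[
F(t) \cap H^{1}(\cC_{t}, \C) = H^{1, 0}(\cC_{t}).
\]
A section of $F$ is \emph{flat} if its class is constant. For a tangent vector
$\xi$ at $t$, define
\[
\theta_{\xi} \colon F(t) \to H / F(t)
\]
by extending a differential to a smooth section of $F$ and differentiating its
class along $\xi$. The result is independent of the extension and is
$\C$-bilinear. Over a disc with coordinate $t$, write $\theta$ for
$\theta_{\partial / \partial t}$.
\end{definition}

\begin{definition}
Let $D$ be a $\Q$-linear combination of the given sections, of degree zero.
Define $\eta_{D}(t) \in F(t)$ to be the unique differential with residue divisor
$D_{t}$ whose periods are all purely imaginary. It depends real-analytically on
$t$. (See \cite{GK} for the use of such differentials on moduli spaces of
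curves.)
\end{definition}

\subsection{The relative Manin--Mumford theorem}
\label{Subsection:Betti}

Let $\cA \to S$ be an abelian scheme over a smooth complex variety. Locally on
$S$, its fibers are identified with the fixed real torus
$H_{1}(\cA_{t}, \R / \Z)$. A section of $\cA$ thus gives a real-analytic map to
this torus, called its \emph{Betti map}.

Suppose that $D$ is as above and has integer coefficients. The multivalued
function $\exp \int \eta_{D}(t)$ has divisor $D_{t}$ and unitary monodromy.
Therefore the Betti map of the section $[D]$ of
$\Pic^{0}(\cC_{t}) = H^{1}(\cC_{t}, \R / \Z)$ is, up to sign,
\begin{equation}
\label{Equation:Betti}
t \mapsto \frac{1}{2 \pi i} [\eta_{D}(t)] \pmod{\Z}.
\end{equation}

\begin{theorem}[Gao--Habegger]
\label{Theorem:GH}
Let $S$ be a smooth irreducible quasi-projective complex variety, and let
$\cA \to S$ be an abelian scheme of relative dimension $a \ge 1$. Consider a
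section whose multiples are together Zariski dense in $\cA$. If the section
takes torsion values on a Zariski dense subset of $S$, then its Betti map has
rank $2 a$ at some point.
\end{theorem}
\begin{proof}
Apply Theorem 1.3 of \cite{GH} to the image of the section.
\end{proof}

\subsection{The Castelnuovo--de Franchis lemma}

We need only the following local form of this classical result.

\begin{lemma}
\label{Lemma:CdF}
Suppose that $S$ is a disc. Let $\varphi_{1}, \dots, \varphi_{l}$ be meromorphic
functions on $\cX$ whose polar sets contain no fiber. Suppose that $\varphi_{1}$
is nonconstant on each fiber and that
$\dd \varphi_{1} \wedge \dd \varphi_{i} = 0$ for all $i$. Then the ideal of
polynomial relations among the restrictions $\varphi_{i} |_{\cC_{t}}$ is
independent of $t$. Hence these functions define nonconstant morphisms
$\rho_{t} \colon \cC_{t} \to \cC'$ to a fixed smooth projective curve.
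\end{lemma}
\begin{proof}
Near a general point of any given fiber, $(\varphi_{1}, t)$ is a system of
coordinates, and each $\varphi_{i}$ is a function of $\varphi_{1}$ alone. So a
relation which holds on that fiber holds on an open subset of $\cX$, and hence
on all of $\cX$.
\end{proof}

The $\rho_{t}$ form a meromorphic map from $\cX$ to $\cC'$. Its points of
indeterminacy are isolated, so it is holomorphic over some smaller disc. Here
and below, a smaller disc need not have the same center.

\section{Deformations of differentials on superelliptic curves}

\subsection{Marked families}

\begin{definition}
A \emph{marked family} over a connected complex manifold $S$ is given by
holomorphic functions $a_{1}, \dots, a_{d}, b_{1}, \dots, b_{s}$ on $S$ with
pairwise distinct values at every point, where $s \ge 1$. Put
\[
f = \prod_{i = 1}^{d} (x - a_{i}), \qquad r = \prod_{i = 1}^{s} (x - b_{i}).
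\]
Let $\cX \to S$ be the family of superelliptic curves $y^{n} = f(x)$, and let
$U_{t}$ be the complement in $\cC_{t}$ of the zeros of $r$. We use the notation
of Section~\ref{Subsection:ThirdKind}.
\end{definition}

\begin{definition}
For $k \in [1, n - 1]$, put
\[
e_{k} = \lfloor d k / n \rfloor, \qquad
\pi_{k} = \frac{1}{n} \sum_{i = 0}^{n - 1} \zeta^{i k} (\sigma^{*})^{i}.
\]
The projector $\pi_{k}$ acts on differentials, cohomology classes, and divisors
with complex coefficients. We abbreviate $\pi_{k} \alpha$ to $\alpha_{k}$ and
$\pi_{k} F$ to $F_{k}$.
\end{definition}

Since $n$ and $d$ are coprime, $e_{k} < d k / n$.

For $c \in \PP^{1}$, use the local coordinate $w = x - c$, or $w = 1 / x$ if
$c = \infty$. A nonzero $h \in y^{-k} \C(x)$ has an expansion in fractional
powers of $w$, with lowest exponent $\ord_{c} h \in \frac{1}{n} \Z$. We define
the order of the differential $h \, \dd w / w$ to be $\ord_{c} h$. With this
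convention,
\begin{equation}
\label{Equation:Orders}
\sum_{c \in \PP^{1}} \ord_{c} h = 0, \qquad\text{and}\qquad
\ord_{c} \dd h = \ord_{c} h \ \text{ whenever } \ord_{c} h \neq 0.
\end{equation}
A differential in $y^{-k} \C(x) \, \dd x$ lies in $F_{k}$ if and only if its
order at each $c$ is at least
\[
\mu_{c} = \begin{cases}
1 - k / n & \text{if } f(c) = 0, \\
0 & \text{if } r(c) = 0, \\
d k / n - e_{k} & \text{if } c = \infty, \\
1 & \text{otherwise.}
\end{cases}
\]
All orders at $c$ are congruent to $\mu_{c}$ modulo $\Z$. Call $c$
\emph{special} in the first three cases. It follows that
\begin{equation}
\label{Equation:Fk}
F_{k} = \left\{ \frac{p(x) \, \dd x}{r(x) y^{k}} : p \in \C[x], \
\deg p \le e_{k} + s - 1 \right\}.
\end{equation}

For the rest of this section, $S$ is a disc with coordinate $t$, and a dot
denotes $\dd / \dd t$. Given a holomorphically varying meromorphic differential
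$\alpha$ with no residues on $U_{t}$, let $\partial_{t} \alpha$ be its
derivative with $x$ held fixed. Differentiating periods under the integral sign
shows that $\partial_{t} \alpha$ has no residues on $U_{t}$ and that its class
is the derivative of $[\alpha]$.

\subsection{First derivatives}

\begin{lemma}
\label{Lemma:First}
Let $\beta = p \, \dd x / (r y^{k})$ be a holomorphic section of $F_{k}$ with
$\theta \beta = 0$.
\begin{enumerate}[label=\upshape(\arabic*)]
\item There is a unique polynomial $q(x)$ of degree at most $e_{k} + s$ such
that
\begin{equation}
\label{Equation:Interpolate}
q(c) = \dot{c} \, p(c) \quad \text{for every root } c \text{ of } f r.
\end{equation}
It depends holomorphically on $t$.
\item If $\beta$ is flat, then the meromorphic $1$-form
\[
\widetilde{\beta} = \frac{p \, \dd x - q \, \dd t}{r y^{k}}
\]
on $\cX$ is closed. Near a section $P$ lying over $b_{i}$, it is the sum of
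$(\operatorname{res}_{P} \beta) \, \dd \log (x - b_{i})$ and a holomorphic form.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For each $t$, the hypothesis gives $\partial_{t} \beta = \gamma - \dd h$
with $\gamma \in F_{k}(t)$ and $h \in y^{-k} \C(x)$. Write $h = q / (r y^{k})$.
At nonspecial points $\dd h$ is holomorphic, so $q$ has no pole there. At
$\infty$, the order of $\partial_{t} \beta$ is at least $\mu_{\infty}$, so the
same holds for $h$. This gives $\deg q \le e_{k} + s$.

Let $c$ be a root of $f r$. The derivative of $\beta$ with $w = x - c(t)$ held
fixed has order at least $\mu_{c}$, and it equals
\[
\partial_{t} \beta + \dot{c} \, \dd \left( \frac{p}{r y^{k}} \right)
= \gamma - \dd \left( \frac{q - \dot{c} p}{r y^{k}} \right).
\]
So $(q - \dot{c} p) / (r y^{k})$ has order at least $\mu_{c}$. Since
$1 / (r y^{k})$ has order $\mu_{c} - 1$, the function $q - \dot{c} p$ vanishes
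at $c$. Thus $q$ is a polynomial satisfying \eqref{Equation:Interpolate}.
Uniqueness and holomorphy follow from Lagrange interpolation, because
$e_{k} + s < d + s$.

(2) Here $[\gamma] = 0$, so $\gamma = 0$. The equation
$\partial_{t} \beta = - \dd h$ says that $\widetilde{\beta}$ is closed. For the
last assertion, put $w = x - b_{i}$ and write the numerator of
$\widetilde{\beta}$ as $p \, \dd w + (\dot{b}_{i} p - q) \, \dd t$. The
coefficient of $\dd t$ is divisible by $w$.
\end{proof}

\begin{corollary}
\label{Corollary:Wedge}
Let $\alpha$ and $\beta$ be flat sections of $F_{j}$ and $F_{k}$. If
$e_{j} + e_{k} + s - 1 < d$, then
$\widetilde{\alpha} \wedge \widetilde{\beta} = 0$. In particular, this holds if
$s = 1$ and $j + k \le n$.
\end{corollary}
\begin{proof}
Let $(p, q)$ and $(p^{*}, q^{*})$ be the polynomials attached to $\alpha$ and
$\beta$. The wedge product is a multiple of $q p^{*} - p q^{*}$. This polynomial
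has degree at most $e_{j} + e_{k} + 2 s - 1 < d + s$, and by
\eqref{Equation:Interpolate} it vanishes at the $d + s$ roots of $f r$.
\end{proof}

\subsection{Second derivatives}

\begin{proposition}
\label{Proposition:Second}
Suppose that $\theta$ has a nonzero kernel on $F_{j}(t)$ for every $t$, and that
\[
3 (e_{j} + s - 1) + e_{k} < d.
\]
Let $\alpha$ be a holomorphic section of $F_{k}$ whose class is an affine linear
function of $t$. Then $\theta \alpha = 0$.
\end{proposition}
\begin{proof}
Since $\theta \alpha$ is holomorphic, we may pass to a smaller disc. So we may
assume that $\theta$ kills a nowhere vanishing section $p \, \dd x / (r y^{j})$
of $F_{j}$, that $\deg p$ is constant, and that the distinct roots of $f r p$
are disjoint holomorphic functions of $t$ with constant multiplicities. Let $q$
be given by Lemma~\ref{Lemma:First}, and put $z = e_{j} + s - 1$. Define
$\nu_{c} = \ord_{c} p$ for finite $c$ and $\nu_{\infty} = z - \deg p$. Then
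\begin{equation}
\label{Equation:SumNu}
\nu_{c} \ge 0, \qquad \sum_{c} \nu_{c} = z, \qquad \deg q \le z + 1.
\end{equation}

\medskip\noindent\textbf{Step 1:} \emph{A lift of $\partial / \partial t$ with
few poles.}

Let $\cL$ be the Lie derivative of differentials on the fibers along the vector
field $\partial / \partial t + (q / p) \, \partial / \partial x$. Explicitly,
\[
\cL \alpha = \partial_{t} \alpha
+ \dd \left( \frac{q}{p} \cdot \frac{\alpha}{\dd x} \right).
\]
Thus $\cL \alpha$ and $\cL^{2} \alpha$ lie in $y^{-k} \C(x) \, \dd x$ and have
no residues on $U_{t}$. Their classes are the first and second derivatives of
$[\alpha]$.

Let $c(t)$ be a root of $f r p$, or $\infty$. In the coordinates $(t, w)$, the
vector field is $\partial / \partial t + u w \, \partial / \partial w$, where
\[
u = \frac{q - \dot{c} p}{w p} \ \text{ for finite } c, \qquad
u = - \frac{q}{x p} \ \text{ for } c = \infty.
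\]
By \eqref{Equation:Interpolate} and \eqref{Equation:SumNu}, the pole of $u$
along $w = 0$ has order at most $\nu_{c}$ if $c$ is special, and at most
$\nu_{c} + 1$ otherwise. In these coordinates,
\begin{equation}
\label{Equation:LocalLie}
\cL \left( A \, \frac{\dd w}{w} \right) = \left( \frac{\partial A}{\partial t}
+ w \frac{\partial (u A)}{\partial w} \right) \frac{\dd w}{w}.
\end{equation}
So $\cL$ lowers the order at $c$ by at most the order of the pole of $u$.

\medskip\noindent\textbf{Step 2:} \emph{$\cL^{2} \alpha$ is zero as a
differential.}

Its class is zero, so for each $t$ we have $\cL^{2} \alpha = \dd h$ with
$h \in y^{-k} \C(x)$. Suppose that $h \neq 0$. By Step 1 and
\eqref{Equation:Orders},
\[
\ord_{c} h \ge \begin{cases}
\mu_{c} - 2 \nu_{c} & \text{if } c \text{ is special}, \\
1 - 2 (\nu_{c} + 1) \ge -3 \nu_{c} & \text{if } c \text{ is a nonspecial root
of } p, \\
0 & \text{otherwise.}
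\end{cases}
\]
Summing over $c$ gives
\[
0 \ge d \left( 1 - \frac{k}{n} \right) + \left( \frac{d k}{n} - e_{k} \right)
- 3 z = d - e_{k} - 3 z,
\]
which contradicts the hypothesis. So $h = 0$.

\medskip\noindent\textbf{Step 3:} \emph{$\cL \alpha$ lies in $F_{k}$.}

Suppose that, for general $t$, the differential $\cL \alpha$ has order $\mu < 0$
at some $c$. Then $c$ is $\infty$ or a root of $f r p$. Since $\alpha$ has
nonnegative order, \eqref{Equation:LocalLie} shows that $u$ has a pole, say of
exact order $l \ge 1$. As $\mu - l \neq 0$, the same formula shows that
$\cL^{2} \alpha$ has order exactly $\mu - l$. This contradicts Step 2.

So $\cL \alpha$ has nonnegative order everywhere. It has no residues on $U_{t}$,
so it lies in $F_{k}$. Its class is the derivative of $[\alpha]$, and hence
$\theta \alpha = 0$.
\end{proof}

\subsection{Rigidity}

\begin{definition}
Consider a marked family over any base. A nonzero $\Z$-linear combination $D$ of
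sections lying over the $b_{i}$ is \emph{admissible} if one of the following
holds:
\begin{enumerate}[label=(\alph*)]
\item $s = 1$ and $D = n P - \sum_{i = 0}^{n - 1} \sigma^{i} P$ for a section
$P$;
\item $n$ is prime and $\sum_{i = 0}^{n - 1} \sigma^{i} D = 0$.
\end{enumerate}
\end{definition}

In case (a), $D_{k} = \sum_{i} \zeta^{i k} \sigma^{-i} P$. In case (b), the
$D_{k}$ are conjugate under $\operatorname{Gal}(\Q(\zeta) / \Q)$ and their sum
is $D$. In both cases $D_{k} \neq 0$ for all $k \in [1, n - 1]$.

\begin{proposition}
\label{Proposition:Rigid}
Let $D$ be an admissible divisor over a disc, and let $k \in [1, n - 2]$ satisfy
$e_{k} + e_{k + 1} + s - 1 < d$. Suppose that $F_{k}$ and $F_{k + 1}$ have flat
sections $\alpha$ and $\beta$ with residue divisors $D_{k}$ and $D_{k + 1}$.
Then $\eta_{D}$ is flat.
\end{proposition}
\begin{proof}
By Corollary~\ref{Corollary:Wedge},
$\widetilde{\alpha} = \varphi \widetilde{\beta}$ for a meromorphic function
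$\varphi$. It is nonconstant on each fiber, because $\alpha$ and $\beta$ are
nonzero and lie in different eigenspaces. Both forms are closed, so
$\dd \varphi \wedge \widetilde{\beta} = 0$. Hence
$\widetilde{\beta} = \psi \, \dd \varphi$ for a meromorphic function $\psi$, and
$\dd \psi \wedge \dd \varphi = 0$.

Lemma~\ref{Lemma:CdF} applied to $\varphi, \psi$ gives maps
$\rho_{t} \colon \cC_{t} \to \cC'$. Since $\eta_{D}$ is real-analytic, we may
pass to a smaller disc and assume that they form a holomorphic map
$\rho \colon \cX \to \cC'$. Let $R$ be the residue divisor of
$\psi \, \dd \varphi$ on $\cC'$. Then $D_{k + 1} = \rho_{t}^{*} R$ for all $t$.
We claim that $D = \rho_{t}^{*} D'$ for a fixed $\Q$-divisor $D'$ on $\cC'$.

In case (a), the orbit of $P$ is the full preimage of the support of $R$. At
$\sigma^{-i} P$, the value of $\varphi$ is the ratio of the residues of $\alpha$
and $\beta$, namely $\zeta^{-i}$. So $\rho_{t}$ is injective on the orbit, and
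is therefore totally ramified at each of its points. Their images lie in the
support of $R$, so they do not depend on $t$. This proves the claim.

In case (b), $R$ has coefficients in $\Q(\zeta)$, and we take $D'$ to be its
trace to $\Q$.

Now let $\eta'$ be the differential on $\cC'$ with simple poles, residue divisor
$D'$, and purely imaginary periods. The form $\rho^{*} \eta'$ is closed on
$\cX$, and it restricts to $\eta_{D}(t)$ on each fiber. So the periods of
$\eta_{D}$ are constant.
\end{proof}

\section{Families with dense torsion}
\label{Section:Dense}

In this section, $S$ is a smooth irreducible quasi-projective variety. It
carries a marked family for which the $a_{i}$ and $b_{i}$ are regular functions,
and $D$ is an admissible divisor supported on algebraic sections.

\begin{theorem}
\label{Theorem:Dense}
Suppose that one of the following holds:
\begin{enumerate}[label=\upshape(\roman*)]
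\item $n \ge 5$ and $D$ is of type \textup{(a)};
\item $n \ge 11$ is prime and $d \ge 12 (s - 1)$.
\end{enumerate}
If $[D_{t}]$ is torsion for a Zariski dense set of $t \in S$, then $[D]$ is a
torsion section.
\end{theorem}

The proof occupies the whole section. Suppose for contradiction that $[D]$ has
infinite order and takes torsion values on a Zariski dense set.

\subsection{Deformations with linear periods}

Consider the Zariski closure of $\Z [D]$ in the geometric generic fiber of the
jacobian. Replace $S$ by a finite \'etale cover of a dense open subset. Then the
identity component of this closure extends to an abelian subscheme
$\cA \subseteq \Pic^{0}(\cX / S)$ of relative dimension $a \ge 1$, and a multiple
of $[D]$ is a section of $\cA$ satisfying the hypotheses of
Theorem~\ref{Theorem:GH}. Let $0 \in S$ be a point at which its Betti map has
rank $2 a$.

\begin{definition}
Let $V \subseteq H^{1}(\cC_{t}, \C)$ be the local system corresponding to $\cA$.
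It has rank $2 a$ and is defined over $\Q$. Put
$\Omega(t) = V \cap H^{1, 0}(\cC_{t})$, so that
$V = \Omega(t) \oplus \overline{\Omega(t)}$, and put
$\Lambda = \overline{\Omega(0)}$.
\end{definition}

We do not assume that $V$ is stable under $\sigma$.

By \eqref{Equation:Betti}, $[\eta_{D}(t)] - [\eta_{D}(0)]$ lies in $V$ for $t$
near $0$. So if $V^{+} = \C [\eta_{D}(0)] \oplus V \subseteq H$, then
\[
W(t) = F(t) \cap V^{+} = \C \eta_{D}(t) \oplus \Omega(t)
\]
is a holomorphic subbundle of rank $a + 1$. Sections of $W$ have their classes
in the fixed space $V^{+}$. Hence for every tangent vector $\xi$ at $t$,
\begin{equation}
\label{Equation:Count}
\theta_{\xi} W(t) \subseteq V^{+} / W(t), \qquad \dim V^{+} / W(t) = a.
\end{equation}

\begin{lemma}
\label{Lemma:Lines}
There are an $a$-dimensional polydisc $B \subseteq S$ centered at $0$ and a
holomorphic section $\eta$ of $W$ over $B$, with residue divisor $D$ and
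$\eta(0) = \eta_{D}(0)$, such that $t \mapsto [\eta(t)] - [\eta(0)]$ maps $B$
biholomorphically onto a neighborhood of $0$ in $\Lambda$.
\end{lemma}
\begin{proof}
The differential of $t \mapsto [\eta_{D}(t)]$ at $0$ has image $i V_{\R}$, and
$i V_{\R}$ maps onto $V / \Omega(0) = V^{+} / W(0)$. So the $\C$-linear map
$\xi \mapsto \theta_{\xi} \eta_{D}(0)$ is onto $V^{+} / W(0)$. Choose $B$ so
that this map is an isomorphism on the tangent space of $B$ at $0$.

If $B$ is small, then $V^{+} = W(t) \oplus \Lambda$ for all $t \in B$. Let
$\eta(t)$ be the projection of $[\eta_{D}(0)]$ to $W(t)$ along $\Lambda$. Then
$[\eta(t)] - [\eta(0)] \in \Lambda$, so $\eta$ has residue divisor $D$. Under
$\Lambda \simeq V^{+} / W(0)$, the differential of $[\eta(t)] - [\eta(0)]$ at
$0$ is $\xi \mapsto \theta_{\xi} \eta_{D}(0)$. Shrinking $B$ and applying the
inverse function theorem finishes the proof.
\end{proof}

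\begin{definition}
For nonzero $\lambda \in \Lambda$, let $\Delta_{\lambda} \subseteq B$ be a small
disc through $0$, with coordinate $t$, on which
\[
[\eta(t)] = [\eta(0)] + t \lambda.
\]
\end{definition}

The section $\eta_{k}$ of $F_{k}$ has residue divisor $D_{k} \neq 0$. It is flat
on $\Delta_{\lambda}$ if and only if $\lambda_{k} = 0$.

\begin{lemma}
\label{Lemma:NotBoth}
Let $\lambda \in \Lambda$ be nonzero, and let $k \in [1, n - 2]$ satisfy
$e_{k} + e_{k + 1} + s - 1 < d$. Then $\lambda_{k}$ and $\lambda_{k + 1}$ are
not both zero.
\end{lemma}
\begin{proof}
Otherwise $\eta_{D}$ is flat on $\Delta_{\lambda}$ by
Proposition~\ref{Proposition:Rigid}. Then
$\theta \eta(0) = \theta \eta_{D}(0) = 0$, so $\lambda \in F(0)$. This is
impossible for a nonzero class of type $(0, 1)$ on $\cC_{0}$.
\end{proof}

\subsection{Holomorphic differentials with constant periods}

\begin{definition}
Put $K = \bigcap_{t \in B} \Omega(t)$. For $k \in [1, n - 1]$, put
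$K^{(k)} = V \cap \ker \pi_{k}$.
\end{definition}

Each $K^{(k)}$ is a local system on $S$ and is defined over $\Q(\zeta)$. For
$c \in (\Z / n \Z)^{\times}$, let $\gamma_{c}$ be the automorphism
$\zeta \mapsto \zeta^{c}$, acting on the coefficients of cohomology. Since $V$
is defined over $\Q$,
\begin{equation}
\label{Equation:Galois}
\gamma_{c} K^{(k)} = K^{(c k)},
\end{equation}
with indices taken modulo $n$.

\begin{proposition}
\label{Proposition:Constant}
If $3 (e_{j} + s - 1) + e_{2} < d$, then $K^{(j)} = K \neq 0$. Moreover,
$K^{(j)}$ is of type $(1, 0)$ over all of $S$.
\end{proposition}
\begin{proof}
\textbf{Claim.} For each nonzero $\lambda \in \Lambda$, the map $\theta$ is
injective on $F_{j}(t)$ for some $t \in \Delta_{\lambda}$.

If not, Proposition~\ref{Proposition:Second} gives $\theta \eta_{k} = 0$ on
$\Delta_{\lambda}$ for $k = 1, 2$. At $t = 0$, this says that
$\lambda_{k} \in F(0)$. Since $\lambda_{k}$ has type $(0, 1)$, we get
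$\lambda_{1} = \lambda_{2} = 0$. The hypothesis implies
$e_{1} + e_{2} + s - 1 < d$, so this contradicts Lemma~\ref{Lemma:NotBoth}. The
claim follows.

In particular, $F_{j}$ has no nonzero flat section over any $\Delta_{\lambda}$.
Applying this to $\omega_{j}$ for $\omega \in K$ gives $K \subseteq K^{(j)}$.
Applying it to $\eta_{j}$ gives $K^{(j)} \cap \Lambda = 0$.

Since $\pi_{j}$ preserves Hodge types,
\[
K^{(j)} = \bigl( K^{(j)} \cap \Omega(t) \bigr) \oplus
\bigl( K^{(j)} \cap \overline{\Omega(t)} \bigr)
\]
for all $t \in S$. The dimensions of the two summands are upper semicontinuous
and have constant sum, so they are constant. The second summand vanishes at
$t = 0$. So $K^{(j)}$ is everywhere of type $(1, 0)$, and $K^{(j)} = K$.

Finally, suppose that $K^{(j)} = 0$. Since $\eta_{j}$ has nonzero residues,
$\pi_{j}$ is then injective on $W(t)$. By \eqref{Equation:Count}, at every point
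of $\Delta_{\lambda}$ the map $\theta$ kills a nonzero element of $W(t)$. As
$\theta$ commutes with $\pi_{j}$, it kills a nonzero element of $F_{j}(t)$. This
contradicts the claim.
\end{proof}

\subsection{The case of prime $n \ge 11$}

Assume (ii). If $3 j + 2 \le 3 n / 4$, then
\[
3 (e_{j} + s - 1) + e_{2} < \frac{(3 j + 2) d}{n} + \frac{d}{4} \le d,
\]
so $K^{(j)} = K \neq 0$. This applies to $j = 1$. Let
$G \subseteq (\Z / n \Z)^{\times}$ be the stabilizer of $K = K^{(1)}$ under the
$\gamma_{c}$. By \eqref{Equation:Galois}, $G$ contains every $j \ge 1$ with
$3 j + 2 \le 3 n / 4$. It does not contain $-1$, because
$K \cap \overline{K} = 0$.

Let $\ell < n$ be the least positive integer outside $G$. It is prime. The
integer $\ell \lceil n / \ell \rceil$ is congruent modulo $n$ to an element of
$[1, \ell - 1]$, so $\lceil n / \ell \rceil \notin G$. Thus
$\lceil n / \ell \rceil \ge \ell$, and $n > \ell (\ell - 1)$. We have the
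following possibilities.
\begin{itemize}
\item If $\ell = 2$, then $n \ge 11$ by assumption.
\item If $\ell = 3$, then $2$ is not a primitive root modulo $n$, so $n \ge 17$.
\item If $\ell = 5$, then $n \ge 23$.
\item If $\ell \ge 7$, then $3 \ell + 2 \le 3 \ell (\ell - 1) / 4$.
\end{itemize}
In every case $3 \ell + 2 \le 3 n / 4$, so $\ell \in G$. This contradiction
proves Theorem~\ref{Theorem:Dense} under (ii).

\subsection{The case of a single point}

Assume (i), so $s = 1$ and $D = n P - \sum \sigma^{i} P$. Since
$3 e_{1} + e_{2} < 5 d / n \le d$, Proposition~\ref{Proposition:Constant} gives
$K = K^{(1)} \neq 0$.

\begin{lemma}
\label{Lemma:Half}
Let $\omega \in K$ be nonzero. Then $\omega_{k} = 0$ for $k < n / 2$, and
$\omega_{k} \neq 0$ for $k > n / 2$.
\end{lemma}
\begin{proof}
Work over $\Delta_{\lambda}$ with $\lambda = \overline{\omega}$. Each
$\omega_{k}$ is a flat section of $F_{k}$ without poles. Since
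$\lambda_{j} = \overline{\omega_{n - j}}$, the section $\eta_{j}$ is flat if and
only if $\omega_{n - j} = 0$.

For a symplectic basis $A_{l}, B_{l}$ of cycles, the reciprocity law between
differentials of the first and third kinds reads
\[
\sum_{l = 1}^{g} \left( \int_{A_{l}} \omega_{k} \int_{B_{l}} \eta
- \int_{B_{l}} \omega_{k} \int_{A_{l}} \eta \right)
= 2 \pi i \sum_{Q} (\operatorname{res}_{Q} \eta) \int^{Q} \omega_{k}.
\]
Differentiate in $t$. The pullbacks of $\widetilde{\omega}_{k}$ by the sections
$\sigma^{i} P$ have sum zero, so we obtain
\begin{equation}
\label{Equation:Moves}
P^{*} \widetilde{\omega}_{k} = c_{k} \, \dd t, \qquad
c_{k} = \frac{1}{2 \pi i n} \int_{\cC_{t}} \omega_{k} \wedge
\overline{\omega_{k}}.
\end{equation}
The number $c_{k}$ is independent of $t$, and it is nonzero whenever
$\omega_{k} \neq 0$.

\medskip\noindent\textbf{Step 1:} \emph{If $\omega_{k} \neq 0$ and
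$k \le n - 2$, then $\omega_{k + 1} \neq 0$.}

Otherwise $\eta_{j}$ is flat for $j = n - k - 1$, and
$\widetilde{\eta}_{j} \wedge \widetilde{\omega}_{k} = 0$ by
Corollary~\ref{Corollary:Wedge}. But by Lemma~\ref{Lemma:First}(2) and
\eqref{Equation:Moves}, this $2$-form has residue $c_{k} \, \dd t \neq 0$ along
$P$.

\medskip\noindent\textbf{Step 2:} \emph{If $k < n / 2$, then $\omega_{k} = 0$.}

Otherwise $c_{k}$ and $c_{k + 1}$ are nonzero by Step 1, and
$\widetilde{\omega}_{k} \wedge \widetilde{\omega}_{k + 1} = 0$ because
$2 k + 1 \le n$. Near a point of $P$, write $\widetilde{\omega}_{k} = \dd I$.
The closed holomorphic form
$c_{k + 1} \widetilde{\omega}_{k} - c_{k} \widetilde{\omega}_{k + 1}$ is
proportional to $\dd I$, so it equals $\Phi(I) \, \dd I$ for a holomorphic
function $\Phi$ of one variable. By \eqref{Equation:Moves}, it restricts to zero
on $P$, while $I$ restricts to a local coordinate. So $\Phi = 0$. Then
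$\omega_{k}$ and $\omega_{k + 1}$ are proportional, although they are nonzero
and lie in different eigenspaces.

\medskip\noindent\textbf{Step 3:} \emph{If $k > n / 2$, then
$\omega_{k} \neq 0$.}

Otherwise $\omega_{k - 1} = 0$ as well, by Step 1. So
$\lambda_{j} = \lambda_{j + 1} = 0$ for $j = n - k$. Since $2 j + 1 \le n$, this
contradicts Lemma~\ref{Lemma:NotBoth}.
\end{proof}

\subsubsection{The case $n \neq 6$}

There is an integer $c$ coprime to $n$ with $n / 4 < c < n / 2$. Indeed, take
$c = (n - 1) / 2$ if $n$ is odd, $c = n / 2 - 1$ if $4 \mid n$, and
$c = n / 2 - 2$ otherwise. Lemma~\ref{Lemma:Half} gives
$K \subseteq K^{(c)} = \gamma_{c} K$, so $\gamma_{c} K = K$ by comparing
dimensions. It also gives $K \subseteq K^{(2)}$. Applying $\gamma_{c}$ yields
$K \subseteq K^{(2 c)}$. Since $n / 2 < 2 c < n$ and $K \neq 0$, this
contradicts Lemma~\ref{Lemma:Half}.

\subsubsection{The case $n = 6$}

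Here $\Q(\zeta)$ is imaginary quadratic. We obtain a contradiction on a
projective surface.

\medskip\noindent\textbf{Step 1:} \emph{Reduction to a family over a curve.}

The monodromy of $K = K^{(1)}$ preserves a $\Z[\zeta]$-lattice. It also
preserves the hermitian form $i \int \omega \wedge \overline{\omega}$, which is
definite on $K$. So the monodromy is finite, and after a finite \'etale cover of
$S$ it is trivial. Choose a nonzero $\omega \in K$ defined over $\Q(\zeta)$. Its
periods lie in a fixed lattice in $\Q(\zeta)$. Let $E$ be the quotient of $\C$
by this lattice, with coordinate $z$. Define
\[
\phi \colon \cX \to E, \qquad \phi(Q) = \int_{\infty}^{Q} \omega.
\]
This map is algebraic, since morphisms between the variations of Hodge structure
attached to abelian schemes over $S$ come from homomorphisms \cite[4.4.3]{Del}.

The image of $\phi^{*} \colon \Pic^{0}(E) \to \Pic^{0}(\cC_{t})$ corresponds to
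the subspace $V' = \C \omega \oplus \C \overline{\omega}$ of $V$. The image of
our Betti map has an interior point, so it contains an open piece of a rational
translate of $V'_{\R}$. Hence for some $N \ge 1$, the algebraic set
\[
\{ (t, e) \in S \times \Pic^{0}(E) : N [D_{t}] = \phi_{t}^{*} e \}
\]
has infinite image in $\Pic^{0}(E)$. Choose an irreducible curve in this set on
which $e$ is nonconstant, and let $T$ be its smooth projective model. Identify
$\Pic^{0}(E)$ with $E$, and put $\tau = e^{*} \dd z$. This is a nonzero
holomorphic form on $T$.

Let $X \to T$ be a smooth projective model of the pulled back family on which
$\sigma$ acts. The map $\phi$ extends to a morphism $X \to E$. Put
$\psi = \phi^{*} \dd z$. Since $\sigma$ fixes $\infty$, we have
$\psi_{k} = \dd \int_{\infty}^{Q} \omega_{k}$ on the smooth part of the family.
In particular $\psi_{1} = 0$. Define the closed $2$-form
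\[
\Theta = \psi_{5} \wedge \overline{\psi_{4}}, \qquad \text{so that} \qquad
\sigma^{*} \Theta = \zeta^{-1} \Theta.
\]

\medskip\noindent\textbf{Step 2:} \emph{$\int_{D} \Theta \neq 0$.}

For $k = 4, 5$, the trace of $\omega_{k}$ along $\phi_{t}$ is
$\kappa_{k} \, \dd z$, where
\[
\kappa_{k} \int_{E} \dd z \wedge \dd \overline{z}
= \int_{\cC_{t}} \omega_{k} \wedge \overline{\omega}
= \int_{\cC_{t}} \omega_{k} \wedge \overline{\omega_{k}}.
\]
So $\kappa_{k}$ is constant, and it is nonzero by Lemma~\ref{Lemma:Half}. We
have $6 N [P - \infty] = \phi_{t}^{*} e$. Applying Abel's theorem to
$\omega_{k}$, whose periods are constant, gives
$6 N P^{*} \psi_{k} = \kappa_{k} \tau$. Therefore $\int_{P} \Theta$ is a nonzero
multiple of $\int_{T} \tau \wedge \overline{\tau} \neq 0$. The integral of
$\Theta$ over the invariant divisor $\sum \sigma^{i} P$ is zero, so
$\int_{D} \Theta = 6 \int_{P} \Theta \neq 0$.

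\medskip\noindent\textbf{Step 3:} \emph{$\int_{D} \Theta = 0$.}

The bundle $\mathcal{O}_{X}(N D)$ and the pullback of the Poincar\'e bundle by
$(\phi, e)$ agree on almost all fibers, so they differ by a vertical divisor.
Hence the cohomology class of $D$ is a linear combination of
$\psi \wedge \overline{\tau}$, $\overline{\psi} \wedge \tau$, and the classes of
vertical curves. We check that each pairs to zero with $\Theta$.

Integration over $X$ is $\sigma$-invariant, so
\[
\int_{X} \psi \wedge \overline{\tau} \wedge \Theta
= \int_{X} \psi_{5} \wedge \overline{\tau} \wedge \Theta, \qquad
\int_{X} \overline{\psi} \wedge \tau \wedge \Theta
= \int_{X} \overline{\psi_{1}} \wedge \tau \wedge \Theta.
\]
The first vanishes because $\psi_{5}$ occurs twice, and the second because
$\psi_{1} = 0$.

Let $\Gamma$ be an irreducible vertical curve. If some $\sigma^{i} \neq 1$
stabilizes $\Gamma$, then
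$\int_{\Gamma} \Theta = \zeta^{-i} \int_{\Gamma} \Theta$, so this integral is
zero. Otherwise $\Gamma$ is birational to its image in
$X / \langle \sigma \rangle$. That surface is birational to $\PP^{1} \times T$
over $T$, so its vertical curves are rational. Then $\psi_{5}$ restricts to zero
on $\Gamma$, and again $\int_{\Gamma} \Theta = 0$.

\medskip
Steps 2 and 3 contradict each other. This completes the proof of
Theorem~\ref{Theorem:Dense}. \qed

\section{The orders of torsion points}

\subsection{The curves with $n \le 4$}

\begin{lemma}
\label{Lemma:Pullback}
Let $\cC$ be a superelliptic curve, let $\cC'$ be a smooth projective curve with
an action of $\sigma$, and let $\rho \colon \cC \to \cC'$ be an equivariant
morphism with $\rho^{-1}(P') = \{ P \}$. If $[P' - \sigma P']$ has finite order
$l$, then $P$ is a torsion point whose order is divisible by $l$.
\end{lemma}
\begin{proof}
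The class $(\deg \rho) (1 - \sigma) [P - \infty] = \rho^{*} [P' - \sigma P']$ is
torsion. Since $\sum \sigma^{i} = 0$ on $\cJ$, the kernel of $1 - \sigma$ is
killed by $n$. So $P$ is a torsion point. The divisibility follows from
$\rho_{*} (1 - \sigma) [P - \infty] = [P' - \sigma P']$.
\end{proof}

\begin{proposition}
\label{Proposition:Small}
Suppose that $n \le 4$ and $(n, d) \neq (4, 5)$. Then there are superelliptic
curves of type $(n, d)$ with torsion points of arbitrarily large order.
\end{proposition}
\begin{proof}
Let $E$ be an elliptic curve with an automorphism $\sigma$ of order $n$ fixing
the origin. Choose a torsion point $P' \in E$ with trivial stabilizer for which
$P' - \sigma P'$ has large order. Choose a coordinate $w$ on
$E / \langle \sigma \rangle$ with its pole at the image of $P'$. After replacing
$\sigma$ by its inverse and translating $w$ if necessary, $E$ has the following
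equation, with $\sigma$ acting by $y \mapsto \zeta y$.
\begin{itemize}
\item For $n = 2$ or $3$, it is $y^{n} = h(w)$, where $h$ is separable of degree
$4$ or $3$ respectively.
\item For $n = 4$, it is $y^{4} = w^{2} (w - w_{1}) (w - w_{2})$. In this case
put $h(w) = (w^{2} - w_{1}) (w^{2} - w_{2})$. The curve $y^{4} = h(w)$ maps to
$E$ by $(w, y) \mapsto (w^{2}, w y)$.
\end{itemize}

Let $1 \le i \le m$, let $w_{0}$ be a root of $h$, and let $v$ be a separable
polynomial of degree $m - i$ with $v(0) \neq 0$. For general $c \in \C$, the
polynomial $h(w_{0} + c x^{i} v(x))$ has a root of multiplicity $i$ at $0$, and
its other roots are simple. Its degree is divisible by $n$. The curve
\[
y^{n} = h(w_{0} + c x^{i} v(x))
\]
maps equivariantly to $E$. The preimage of the orbit of $P'$ consists of the $n$
points over $x = \infty$, so $P'$ has a single preimage.

Replacing $x$ by $1 / x$ and rescaling $y$ turns the equation into
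$y^{n} = f(x)$ with $f$ monic and separable of degree $m \deg h - i$. For
$n = 3$, taking $i = 1, 2$ gives every $d \ge 2$ coprime to $3$. For $n = 2, 4$,
taking $i = 1, 3$ gives every odd $d \ge 3$ except $5$. For $(n, d) = (2, 5)$,
take $m = i = 2$ and move one root of the resulting sextic to infinity. Now
apply Lemma~\ref{Lemma:Pullback}.
\end{proof}

\subsection{Main theorems}

\MainTheorem

\begin{proof}
Part (2) is Proposition~\ref{Proposition:Small}.

For (1), consider the variety of tuples $(a_{1}, \dots, a_{d}, P)$, where the
$a_{i}$ are distinct and $P$ lies on the curve $y^{n} = \prod (x - a_{i})$. Let
$Y$ be the Zariski closure of the set of tuples for which $P$ is torsion. As $Y$
has finitely many irreducible components, it suffices to show that
$[P - \infty]$ is a torsion section over each component. Being killed by a given
integer is a closed condition, so we may replace the component by a smooth dense
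open subset $S$. The torsion points are Zariski dense in $S$.

If $P$ is fixed by $\sigma$ throughout $S$, then $n$ kills it. Otherwise, shrink
$S$ so that $P$ is nowhere fixed. Then $b_{1} = x(P)$ defines a marked family,
and $D = n P - \sum \sigma^{i} P$ is admissible of type (a). Since
$[D] = n [P - \infty]$, Theorem~\ref{Theorem:Dense}(i) finishes the proof.
\end{proof}

\DivisorTheorem

\begin{proof}
Argue in the same way with the variety of tuples
$(a_{1}, \dots, a_{d}, P_{1}, \dots, P_{m}, Q_{1}, \dots, Q_{m})$. Shrink $S$ so
that each equality among $\infty$, the $a_{i}$, and the $x$-coordinates of the
$2 m$ points holds either everywhere or nowhere. Put
\[
D' = \sum_{l = 1}^{m} (P_{l} - Q_{l}), \qquad
D = n D' - \sum_{i = 0}^{n - 1} \sigma^{i} D'.
\]
Then $[D] = n [D']$, so we are done if $D = 0$. Otherwise, note that the fixed
points of $\sigma$ cancel in $D$. So $D$ is admissible of type (b) for a marked
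family with $s \le 2 m$. Since $d \ge 24 m - 12 \ge 12 (s - 1)$,
Theorem~\ref{Theorem:Dense}(ii) applies.
\end{proof}

\section{The locus of curves with a nontrivial torsion point}

Let $n \ge 5$ and $N = N(n, d)$. We now prove the remaining result from the
introduction.

\LocusTheorem

\subsection{Deformations of a torsion point}

\begin{definition}
Let $Z$ be the set of pairs $(f, P)$, where $f$ is monic and separable of degree
$d$ and $P$ is a nontrivial torsion point on $y^{n} = f(x)$.
\end{definition}

\begin{lemma}
\label{Lemma:Closed}
The set $Z$ is Zariski closed in the universal curve, and it is finite over the
variety of monic separable polynomials.
\end{lemma}
\begin{proof}
By Theorem~\ref{Theorem:Main}, the set of all torsion points is the intersection
of the universal curve with $\cJ[N]$, which is finite and \'etale over the base.
The kernel of $1 - \sigma$ is open and closed in $\cJ[N]$. Since $g \ge 1$, it
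meets the curve exactly in the fixed points of $\sigma$.
\end{proof}

\begin{definition}
\label{Definition:Unit}
For $(f, P) \in Z$, let $u$ be a function on $\cC$ with
$\divisor u = N (P - \sigma P)$, and put $\beta = \dd u / u$. Let
$\rho \colon \cC \to \cC'$ be the morphism corresponding to the subfield
generated by the functions $(\sigma^{*})^{i} u$, and put $P' = \rho(P)$.
\end{definition}

None of $\beta$, $\rho$, $P'$ depends on the scaling of $u$. Considering
residues shows that $\beta_{1} \neq 0$. The automorphism $\sigma$ acts on
$\cC'$. Since $P$ is the only zero of $u$, we have $\rho^{-1}(P') = \{ P \}$. It
follows that the orbit of $P'$ has $n$ points, so $\cC'$ is a Galois cover of
$\PP^{1}$ with group $\langle \sigma \rangle$. Pushing forward shows that
$[P' - \sigma P']$ is torsion.

\begin{lemma}
\label{Lemma:Disc}
Along any holomorphic disc in $Z$, the differential $\beta$ is flat, and the
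isomorphism class of $(\cC', \sigma, P')$ is constant.
\end{lemma}
\begin{proof}
The disc carries a marked family with $s = 1$ and $b_{1} = x(P)$. Choose a
meromorphic function $u$ on $\cX$ with divisor $N (P - \sigma P)$. Since
$\dd u / u$ is closed on $\cX$, its restriction $\beta$ to the fibers is flat.

The product of the $(\sigma^{*})^{i} u$ is a nowhere vanishing function of $t$.
After rescaling $u$ we may assume that it is $1$, so that
$\dd u / u = \sum_{k = 1}^{n - 1} \pi_{k} (\dd u / u)$. The difference
$\pi_{k} (\dd u / u) - \widetilde{\beta}_{k}$ is a closed form $h \, \dd t$. So
$h$ depends only on $t$, and then $h = \pi_{k} h = 0$.

By Corollary~\ref{Corollary:Wedge},
$\widetilde{\beta}_{1} \wedge \widetilde{\beta}_{k} = 0$ for all $k$. So the
differentials of the functions $(\sigma^{*})^{i} u$ are all proportional. By
Lemma~\ref{Lemma:CdF}, the relations among these functions are the same on every
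fiber. The relations determine $\cC'$, the action of $\sigma$, and the zero $P'$
of $u$.
\end{proof}

\subsection{Proof of Theorem~\ref{Theorem:Locus}}

(1) Take as the list the pairs $(\cC', P')$ of Definition~\ref{Definition:Unit}.
The variety $Z$ has finitely many connected components, and any two points of a
component are joined by a chain of holomorphic discs. So the list is finite by
Lemma~\ref{Lemma:Disc}. Every nontrivial torsion point has the stated property
by construction. Conversely, a point with that property is torsion by
Lemma~\ref{Lemma:Pullback}, and it is not fixed by $\sigma$ because $P'$ is not.

(2) By Lemma~\ref{Lemma:Closed}, the set in question is closed and has dimension
$\dim Z$. The $d + 1$ roots of $f r$, namely $a_{1}, \dots, a_{d}$ and
$b_{1} = x(P)$, are local coordinates on the universal curve near $Z$. Fix a
smooth point of $Z$, and write $\beta_{1} = p \, \dd x / (r y)$ there. Then
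$p \neq 0$ and $\deg p \le e_{1}$. By Lemmas~\ref{Lemma:Disc}
and~\ref{Lemma:First}, each tangent vector $(\dot{c})$ to $Z$ satisfies
$q(c) = \dot{c} \, p(c)$ at the roots $c$ of $f r$, for some $q$ of degree at
most $e_{1} + 1$.

Suppose that $p$ vanishes at exactly $l \le e_{1}$ of these roots. Then so does
$q$, so $q$ lies in a fixed space of dimension $e_{1} + 2 - l$. Moreover, $q$
determines all but $l$ of the coordinates $\dot{c}$. Hence
$\dim Z \le e_{1} + 2$.

For the reverse inequality, we use the curves with a point killed by $d$ which
appear in \cite{Aru}. Let $b \in \C$, let $v$ be a polynomial of degree at most
$e_{1}$, and put
\[
f = (x - b)^{d} + v(x)^{n}, \qquad P = (b, v(b)).
\]
For $(b, v)$ close to $(0, 1)$, the polynomial $f$ is monic and separable,
$v(b) \neq 0$, and $\divisor(y - v(x)) = d P - d \infty$. So $(f, P) \in Z$. The
pair $(f, P)$ determines $(b, v)$, which ranges over an open subset of
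$\C^{e_{1} + 2}$. Therefore
$\dim Z = e_{1} + 2 = \lfloor d / n \rfloor + 2$. \qed

\end{document}
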